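\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{On domains whose segments have algebraic volume and area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the volume and the boundary area cut off by a hyperplane from a smooth bounded domain in $\R^n$ are both algebraic functions of the hyperplane if and only if all principal curvatures of the boundary have even multiplicities. The same local condition is necessary and sufficient for algebraic integrability, in the sense of Arnold, of all nearby parallel domains, or of all M\"obius images of the domain. It also characterizes the domains from which balls cut off algebraic volumes. No convexity or symmetry is assumed. The connected boundaries that occur are exactly the taut hypersurfaces without odd-dimensional homology.
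\end{abstract}

\footnotetext{MSC 2020: 44A12, 53C40, 14D05; keywords: volume, area, algebraic function, stationary phase, principal curvature, taut hypersurface.}

\section{Introduction}

\subsection{Formulation of the problem}

Throughout, $D\subset\R^n$, $n\ge2$, is a bounded domain with $C^\infty$ boundary $M$, outer unit normal $\nu$ and area form $d\sigma$. A hyperplane $\la\xi,x\ra=t$, $\xi\ne0$, cuts off a segment of $D$. Its volume and the area of its curved surface are
$$V_D(\xi,t)=\int_{D\cap\{\la\xi,x\ra\le t\}}dx,\qquad
\Sigma_D(\xi,t)=\int_{M\cap\{\la\xi,x\ra\le t\}}d\sigma .$$
A function $f(u)$ is called algebraic if $Q(u,f(u))\equiv0$ for some nonzero polynomial $Q$.

\begin{definition}
The domain $D$ is {\bf algebraically integrable} if $V_D$ is algebraic. We call it {\bf Archimedean} if both $V_D$ and $\Sigma_D$ are algebraic.
\end{definition}

Archimedes computed both functions for a ball in $\R^3$, and both are algebraic. Newton showed in Lemma XXVIII of the {\it Principia} that a smooth plane oval is never algebraically integrable. This contrast led Arnold to the following question.

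\begin{problem}{\rm(\cite{Ar}, 1987-14, 1990-27)}
Are there algebraically integrable domains with smooth boundary, or convex ones, besides the ellipsoids of odd dimension?
\end{problem}

Vassiliev \cite{V1} proved that there are none for even $n$. For odd $n$, a domain is an ellipsoid if $V_D$ is a polynomial in $t$ (Agranovsky \cite{Ag1}, Koldobsky, Merkurjev and Yaskin \cite{KMY}), or is algebraic in $t$ and free of real singularities (Agranovsky \cite{Ag2}). Recently Shan \cite{Sh} settled the convex case: only ellipsoids occur.

Without convexity, the question is which geometric property is responsible for integrability; see the survey \cite{ABKVY}. Vassiliev \cite{V2} found necessary conditions, one of which is that the second fundamental form has even index wherever it is nondegenerate. Every ovaloid satisfies this condition, so it is far from sufficient. He also proposed tubes around even-dimensional spheres as candidates, and proved that their volume functions are finitely valued \cite{V3}.

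In this article we show that the parity condition becomes sufficient when it is imposed on all tangent spheres instead of the tangent planes alone. In this form it characterizes Archimedean domains in every dimension.

\subsection{Main notions}

Let $S=d\nu$ be the shape operator of $M$. Its eigenvalues are the principal curvatures.

\begin{definition}
A smooth hypersurface is {\bf even} if, at each of its points, every principal curvature has even multiplicity.
\end{definition}

The number of distinct principal curvatures may vary from point to point.

Let $d(x)$ be the signed distance to $M$, positive outside $D$. For small $|s|$, the {\it parallel domain} $D_s=\{d<s\}$ has smooth boundary. We also put
$$W_D(c,R)=\operatorname{vol}_n\big(D\cap\{|x-c|\le R\}\big),\qquad \varphi_c(x)=\tfrac12|x-c|^2 .$$
A connected closed hypersurface is {\it taut} if every Morse function of the form $\varphi_c|_M$ has exactly $\dim H_k(M;\mathbb Z_2)$ critical points of index $k$, for all $k$; see \cite{CR}.

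\subsection{Formulation of the main result}

\begin{theorem}\label{T:main}
For a bounded domain $D\subset\R^n$ with $C^\infty$ boundary $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $M$ is even.
\item[(b)] $D$ is Archimedean.
\item[(c)] $D_s$ is algebraically integrable for all sufficiently small $|s|$.
\item[(d)] The image of $D$ under every M\"obius transformation with pole outside $\overline D$ is algebraically integrable.
\item[(e)] The function $W_D(c,R)$ is algebraic.
\end{enumerate}
If they hold, then $n$ is odd and $M$ is real-analytic and semialgebraic. Moreover, for $\xi$ in an open dense set, $V_D$ and $\Sigma_D$ are piecewise polynomial in $t$, of degrees at most $n$ and $n-1$.
\end{theorem}

Morse theory translates the answer into topological terms.

\begin{corollary}\label{C:taut}
Let $M$ be connected. Then $D$ is Archimedean if and only if $M$ is taut and $H_k(M;\mathbb Z_2)=0$ for all odd $k$. If such an $M$ is homeomorphic to a sphere, then $D$ is a ball.
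\end{corollary}

\begin{remark}\rm
For Arnold's problem, Theorem \ref{T:main} gives a local sufficient condition in all dimensions, and it solves the versions (b)--(e) completely. It does not classify the domains for which $V_D$ alone is algebraic. That class is affinely invariant, and it is strictly larger, since it contains all odd-dimensional ellipsoids.
\end{remark}

\begin{remark}\rm
The proof shows that stationary phase expansions on an even hypersurface are finite and exact. This resembles the Duistermaat--Heckman formula \cite{DH}, but no group action or symplectic form is used. The connection between integrability and finite expansions was pointed out in \cite{Ag1,Ag3}.
\end{remark}

\subsection{Examples}

Let $n$ be odd. Suppose that $N\subset\R^k\subset\R^n$ is a closed submanifold all of whose shape operators have eigenvalues of even multiplicity. The boundary of a thin $\varepsilon$-neighborhood of $N$ in $\R^n$ has the principal curvature $1/\varepsilon$ with multiplicity $n-1-\dim N$. Its other principal curvatures are $\kappa/(1+\varepsilon\kappa)$, where $\kappa$ runs over the eigenvalues of a shape operator of $N$. Hence this neighborhood is Archimedean.

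\begin{enumerate}
\item One can take for $N$ a point, a round sphere of even dimension, or the boundary of any domain already constructed. This gives balls, and the tubes and iterated tubes proposed in \cite{V3}.

\item One can take any adjoint orbit $N$ of a compact Lie group, for instance the Hermitian matrices with a given spectrum. At $x\in N$, the shape operator for a normal vector $\eta$ is $\pm\operatorname{ad}_\eta\operatorname{ad}_x^{-1}$. It commutes with $\operatorname{ad}_x$, which is skew-symmetric and invertible on $T_xN$, so its eigenspaces have even dimension. Thus every complex flag manifold is a deformation retract of an Archimedean domain.

\item The stereographic image of an isoparametric hypersurface in $S^n$ with even multiplicities is even. Such hypersurfaces exist with three distinct principal curvatures for $n=7,13,25$, with four for $n=9$, and with six for $n=13$ \cite{CR}.
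\end{enumerate}

M\"obius transformations and passage to parallel domains give further examples. All affine images of these domains are algebraically integrable.

\section{Preliminaries}

A continuous function on an open semialgebraic set is algebraic if and only if it is semialgebraic. A $C^\infty$ semialgebraic function is real-analytic \cite[Proposition 8.1.8]{BCR}. The boundary of an algebraically integrable domain is semialgebraic \cite[Remark 1]{V1}, and hence analytic.

For even $n$, none of (a)--(e) can hold. This is clear for (a), and for (b)--(d) it is Vassiliev's theorem \cite{V1}. Half-spaces are limits of balls, so (e) would make $V_D$ semialgebraic, contrary to the same theorem. From now on,
$$n=2m+1,\qquad \dim M=2m\ge2 .$$

The divergence theorem gives, for noncritical $t$ and $R$,
\begin{align}
\int_{M\cap\{\la\xi,x\ra\le t\}}\la\xi,\nu\ra\,d\sigma&=-|\xi|^2\,\partial_tV_D,\label{E:divV}\\
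\int_{M\cap\{|x-c|\le R\}}\la x-c,\nu\ra\,d\sigma&=-R^{n+1}\partial_R(R^{-n}W_D).\label{E:divW}
\end{align}

Hyperplanes and spheres are the level sets of the functions
\begin{equation}\label{E:phase}
\varphi(x)=\la\xi,x\ra+\tfrac{\gamma}{2}|x|^2+\mathrm{const}.
\end{equation}
A point $p$ is critical for $\varphi|_M$ when $\nabla\varphi(p)=a\nu(p)$ for some $a\in\R$. The Hessian there is $\gamma I-aS$. So on an even hypersurface all nondegenerate critical points have even index.

An inversion changes the principal curvatures at a point by an invertible affine substitution, and a parallel shift replaces $\kappa$ by $\kappa/(1+s\kappa)$. Both operations preserve evenness.

We call a Morse function {\it simple} if its critical values are distinct. On a closed hypersurface, $\varphi_c$ is a simple Morse function for an open dense set of $c$. This follows from Sard's theorem and the fact that the critical value at $p(c)$ has gradient $c-p(c)$. The same argument applies to the functions $\la\xi,x\ra$.

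\begin{lemma}\label{L:index}
If a closed hypersurface is not even, then for all $c$ in some nonempty open set $\varphi_c$ is a simple Morse function with a critical point $p(c)\ne c$ of odd index, depending smoothly on $c$.
\end{lemma}

\pf
Since the dimension is even, at some point $p$ at least two principal curvatures have odd multiplicity. One of them, $\kappa$, is nonzero. For $c=p-a\nu(p)$ the Hessian of $\varphi_c$ at $p$ is $I-aS$, and its index changes parity as $a$ crosses $1/\kappa$. Choose $a\ne0$ giving a nondegenerate point of odd index, and perturb $c$.
\qed

Let $\varphi$ be a smooth real function on a $2m$-dimensional manifold, with a nondegenerate critical point $p$. Let $\mu=g(u)\,du$ be a smooth real form of top degree, and let $\chi$ be a cutoff function with small support, equal to $1$ near $p$. By the stationary phase formula \cite[Theorem 7.7.5]{Ho}, as $\lambda\to+\infty$,
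\begin{equation}\label{E:sp}
\int e^{i\lambda\varphi}\chi\mu\ \sim\
\frac{i^{-\ind p}(-2\pi)^m\,e^{i\lambda\varphi(p)}}{|\det\varphi''(p)|^{1/2}}
\sum_{k\ge0}b_k(\varphi,\mu)\,(i\lambda)^{-m-k}.
\end{equation}
Here $b_0=g(p)$. Each $b_k$ is a universal real polynomial in the entries of $\varphi''(p)^{-1}$ and the derivatives of $\varphi$ and $g$ at $p$. It is linear in $\mu$ and homogeneous of degree $-k$ in $\varphi$. Complex conjugation shows that for $\lambda\to-\infty$ the same formula holds with $i^{\ind p}$ in place of $i^{-\ind p}$.

We also allow amplitudes $\mu=\sum_j(i\lambda)^j\mu_j$ with finitely many real forms $\mu_j$, and then collect the powers of $\lambda$. The expansion is {\it finite} if only finitely many of its terms are nonzero.

The next lemma is the logarithmic obstruction used by Vassiliev \cite{V2}.

\begin{lemma}\label{L:log}
Let $\varphi$ be a simple Morse function on $M$, and let $\mu$ be a smooth real form which is nonzero at a critical point $p$ of odd index. Then $F(t)=\int_{\varphi\le t}\mu$ is not semialgebraic.
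\end{lemma}

\pf
Near $t=\varphi(p)$ we may replace $\mu$ by $\chi\mu$, at the cost of a smooth function. By (\ref{E:sp}), for both signs of $\lambda$, the Fourier transform of $F^{(m)}$ is then $Ce^{i\lambda\varphi(p)}|\lambda|^{-1}+O(\lambda^{-2})$ with $C\ne0$. Hence $F^{(m)}(t)=C'\log|t-\varphi(p)|+O(1)$ with $C'\ne0$. A semialgebraic function cannot grow in this way.
\qed

The parity statement in the following lemma is of the same kind as Kirwan's theorem \cite{Ki} on exact stationary phase.

\begin{lemma}\label{L:exact}
Let $M$ be a closed analytic hypersurface, $\varphi$ an analytic Morse function on it, and $\mu=\sum_j(i\lambda)^j\mu_j$ with real-analytic $\mu_j$. Suppose that the expansions at all critical points are finite. Then $I(\lambda)=\int_Me^{i\lambda\varphi}\mu$ equals their sum for all $\lambda\ne0$. If $\varphi$ is simple, the expansion at every point of odd index is zero.
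\end{lemma}

\pf
At each critical point choose analytic coordinates with $\varphi=\varphi(p)+\sum\epsilon_jz_j^2$, $\epsilon_j=\pm1$. Choose a vector field which equals $\sum\epsilon_jz_j\partial_{z_j}$ near these points and along which $\varphi$ increases elsewhere. Shift $M$ slightly into its complexification, in the direction of $i$ times this field. The integral is unchanged, and $\operatorname{Im}\varphi>0$ on the new cycle except at the critical points.

Up to an error which is exponentially small as $\lambda\to+\infty$, the integral is therefore a sum of integrals over small discs. With an error of the same kind, each disc can be rotated to $z_j=e^{i\pi\epsilon_j/4}u_j$ with $u$ real. Pass to the variable $\tau=|u|^2$, and integrate by parts to remove the positive powers of $\lambda$ from the amplitude. The contribution of $p$ becomes
$$e^{i\lambda\varphi(p)}\Big(P(\lambda)+\int_0^\eta e^{-\lambda\tau}G(\tau)\,d\tau\Big),$$
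where $P$ is a polynomial. The function $G$ is analytic on $[0,\eta]$, because the dimension is even. Finiteness of the expansion means that $G$ is a polynomial.

Thus $I(\lambda)$ differs from the sum $I_0(\lambda)$ of the expansions by an exponentially small term. For large $N$, the function $f=\lambda^N(I-I_0)$ is entire of exponential type and has polynomial growth on $\R$. A nonzero function of this class satisfies $\int_\R(1+\lambda^2)^{-1}\log|f|\,d\lambda>-\infty$, which excludes exponential decay on a half-line. So $I=I_0$.

Finally, $I(-\lambda)=\overline{I(\lambda)}$ for real $\lambda$. If the critical values are distinct, each of the expansions must satisfy this identity separately. By (\ref{E:sp}), a nonzero expansion does so only if $i^{\ind p}=i^{-\ind p}$.
\qed

\section{Proof of Theorem \ref{T:main}}

\subsection{Outline of the proof}

To prove that evenness is sufficient, we move the hypersurface a distance $s$ along its normals. The stationary phase coefficients become rational functions of $s$, with possible poles at the focal points. At a focal point of an even hypersurface, a round sphere of even dimension collapses. The integral over this sphere is elementary and produces no pole. So the coefficients are polynomials in $s$, and their growth at infinity forces all but finitely many of them to vanish. A positivity argument then shows that the hypersurface is algebraic, and Lemma \ref{L:exact} gives explicit formulas for the volume and area.

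The implications (d)$\Rightarrow$(a) and (e)$\Rightarrow$(a) follow from Lemma \ref{L:log}. For (b) and (c), we first use monodromy to show that the expansions of volume and area are finite for linear phases. From these two expansions we build a solution of the wave equation which leaves $M$ on one side only. This transfers finiteness from hyperplanes to spheres, and Lemma \ref{L:exact} then excludes odd indices.

\subsection{Finite expansions on even hypersurfaces}

The following lemma is local, and the hypersurface need not be closed.

\begin{lemma}\label{L:key}
Let $M$ be even, and let $S$ be invertible at $p\in M$. Let $\varphi$ be a function (\ref{E:phase}) such that $p$ is a nondegenerate critical point of $\varphi|_M$. Let $\mu=P\,d\sigma$ or $\mu=P\nu_j\,d\sigma$, where $P$ is a real polynomial of degree at most $l$. Then
$$b_k(\varphi,\mu)=0\qquad\text{for } k>m+l .$$
\end{lemma}

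\pf
The multiplicities of the principal curvatures are locally constant on an open dense set. Write $\nabla\varphi(p)=a\nu(p)$. For fixed $a$ and $\gamma$, the coefficient $b_k$ is continuous in $p$. So we may assume that $p$ belongs to this set.

{\it Step 1: parallel hypersurfaces.}
For all $s\in\R$, define on $M$
$$x_s=x+s\nu,\qquad d\sigma_s=\det(I+sS)\,d\sigma,\qquad \Phi_s=\varphi(x_s).$$
Put $\mu_s=P(x_s)\,d\sigma_s$ or $\mu_s=P(x_s)\nu_j\,d\sigma_s$, respectively. We have
$$\Phi_s=\varphi+s\psi+\tfrac{\gamma}{2}s^2,\qquad \psi=\la\nabla\varphi,\nu\ra .$$
On $M$ one has $d\psi=d\varphi\circ S$. Hence $p$ is a critical point of $\psi$ and of $\Phi_s$, with Hessians
\begin{equation}\label{E:hess}
\psi''(p)=S(\gamma I-aS),\qquad \Phi_s''(p)=(I+sS)(\gamma I-aS).
\end{equation}
The first of these is nondegenerate.

By evenness, $\det(I+sS(p))=\Delta(s)^2$ for a polynomial $\Delta$ of degree $m$ with $\Delta(0)=1$. Consider the rational functions
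$$a_k(s)=b_k(\Phi_s,\mu_s)/\Delta(s).$$
Up to factors of constant modulus, these are the coefficients of the expansion (\ref{E:sp}) for $(\Phi_s,\mu_s)$. The amplitude $\mu_s$ has degree at most $2m+l$ in $s$, so by homogeneity
\begin{equation}\label{E:growth}
a_k(s)=s^{-k}\,b_k(\psi+\varphi/s,\mu_s)/\Delta(s)=O(|s|^{m+l-k}),\qquad s\to\infty .
\end{equation}
The only possible poles of $a_k$ are the points $s_0=-1/\kappa(p)$, where $\kappa$ is a principal curvature. We will show that $a_k(s)$ is bounded as $s\to s_0+0$. Then $a_k$ is a polynomial, and (\ref{E:growth}) gives $a_k\equiv0$ for $k>m+l$. At $s=0$ this is the assertion.

{\it Step 2: curvature spheres.}
Let $\kappa$ have multiplicity $q$. Since $q\ge2$, the Codazzi equations imply that its eigenspaces are tangent to a foliation and that $\kappa$ is constant on the leaves \cite[Chapter 2]{CR}. Let $y\in\R^{2m-q}$ parametrize the leaves, with $y(p)=0$. If $q=2m$, the variable $y$ is simply absent.

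Put $r=1/\kappa$ and $z=x-r\nu$. Then $dz=(I-rS)\,dx-\nu\,dr$. Thus $z$ depends only on $y$, the vectors $\partial z/\partial y_j$ are independent, and
$$\la\nu,\partial z/\partial y_j\ra=-\partial r/\partial y_j .$$
On each leaf, $\nu$ therefore lies in the intersection of the unit sphere with an affine subspace of dimension $q+1$. It is also an immersion of the leaf, because $\kappa\neq0$. We obtain local coordinates $(y,\omega)$ on $M$, with $\omega\in S^q\subset\R^{q+1}$, such that
$$\nu=b(y)+B(y)\omega .$$
Here $B(y)$ is a positive multiple of a linear isometric embedding, and $b(y)$ is orthogonal to its range. With the notation
$$\rho=r(y)+s,\qquad w=\rho\,\omega,\qquad \beta(y)=B(y)^T\nabla\varphi(z(y)),$$
we have
\begin{equation}\label{E:canal}
x_s=z+\rho\nu=z+\rho b+Bw,\qquad \Phi_s=\alpha(y,s)+\la\beta(y),w\ra ,
\end{equation}
where $\alpha=\varphi(z)+\rho\la\nabla\varphi(z),b\ra+\gamma\rho^2/2$.

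At $y=0$ we have $\nabla\varphi(z)=(a-\gamma r)\nu(p)$. This vector is nonzero, since $\gamma I-aS$ is invertible. So $\beta(0)$ is a nonzero multiple of $\omega(p)$. Replacing $\varphi$ by $-\varphi$ if necessary, we assume that it is a positive multiple.

{\it Step 3: the amplitude.}
We claim that, where $\rho>0$,
\begin{equation}\label{E:ampl}
\mu_s=G(y,w,s)\,\rho^{q-1}\,d\omega\,dy ,
\end{equation}
with $G$ a polynomial in $w$ whose coefficients are smooth in a full neighborhood of $(y,s)=(0,s_0)$.

The form $P(x_s)\nu_j\,d\sigma_s$ is the pullback under $x_s$ of a polynomial $2m$-form on $\R^n$. By (\ref{E:canal}), it is the restriction to the hypersurface $|w|^2=\rho^2$ of a $2m$-form $\Omega$ on the $(y,w)$-space which is polynomial in $w$ and smooth in $(y,s)$. Write
$$d(|w|^2-\rho^2)\wedge\Omega=2G\,dw\wedge dy .$$
Then the restriction of $\Omega$ is $\pm G\rho^{q-1}d\omega\,dy$, as required.

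For the form $P(x_s)\,d\sigma_s$, use
$$d\sigma_s=\pm\det\big(\nu,\ \partial_yz+\rho\,\partial_yb+(\partial_yB)w,\ \rho Be_1,\dots,\rho Be_q\big)\,d\omega\,dy ,$$
where $e_1,\dots,e_q$ is an oriented orthonormal basis of $T_\omega S^q$. The terms $(\partial_y\rho)\nu$ have been removed by means of the first column. The multivector $e_1\wedge\dots\wedge e_q$ is linear in $\omega$, and $\omega\wedge e_1\wedge\dots\wedge e_q$ is constant. Hence $\nu\wedge Be_1\wedge\dots\wedge Be_q$ is an affine function of $\omega$. Its product with $\rho^q$ is $\rho^{q-1}$ times a linear function of $(\rho,w)$. This proves (\ref{E:ampl}).

{\it Step 4: integration over the spheres.}
Since $q$ is even, for $v\in\R^{q+1}\setminus0$ one has the classical formula
$$\int_{S^q}e^{i\la v,\rho\omega\ra}\rho^{q-1}d\omega
=C_q\Big(\frac1\tau\frac{\partial}{\partial\tau}\Big)^{q/2-1}\frac{\sin\rho\tau}{\tau}\,\bigg|_{\tau=|v|}.$$
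The right-hand side contains no negative powers of $\rho$. Apply the operator $G(y,-i\partial_v,s)$ and put $v=\lambda\beta(y)$. We get
$$\int_{S^q}e^{i\lambda\la\beta,w\ra}G\,\rho^{q-1}d\omega
=\sum_{\pm}e^{\pm i\lambda\rho|\beta|}\sum_jg_j^\pm(y,s)\lambda^{-j}.$$
The sums are finite, and the $g_j^\pm$ are smooth near $(0,s_0)$. By uniqueness of asymptotic expansions, the term with the sign $+$ is the contribution of the critical point $\omega=\beta/|\beta|$.

Fix $s$ slightly larger than $s_0$, localize near $p$, and integrate over $\omega$ first. The expansion for $(\Phi_s,\mu_s)$ at $p$ then coincides with the expansion at $y=0$ of
\begin{equation}\label{E:reduced}
\sum_j\lambda^{-j}\int e^{i\lambda\Psi_s(y)}g_j^+(y,s)\chi(y)\,dy,\qquad \Psi_s=\alpha+\rho|\beta| .
\end{equation}
The Hessian of $\Phi_s$ at $p$ in the variables $\omega$ is $-(s-s_0)|\beta(0)|I$, and its Schur complement is $\Psi_s''(0)$. Therefore
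$$\det\Phi_s''(p)=(s-s_0)^q\,|\beta(0)|^q\det\Psi_s''(0).$$
By (\ref{E:hess}), the left-hand side vanishes at $s_0$ to order exactly $q$. So $\Psi_{s_0}''(0)$ is nondegenerate. All data in (\ref{E:reduced}) are smooth near $(0,s_0)$, and hence every coefficient of its expansion is bounded as $s\to s_0+0$.
\qed

\subsection{Even hypersurfaces are algebraic}

For closed hypersurfaces, the next lemma is a case of the algebraicity of taut submanifolds, treated by Chi \cite{Chi}. Lemma \ref{L:key} gives a short independent proof.

\begin{lemma}\label{L:nash}
Every point of an even hypersurface $M$ has a neighborhood in $M$ which is semialgebraic and analytic.
\end{lemma}

\pf
After an inversion we may assume that $S$ is invertible near the point. We work in this neighborhood, written as a graph over a ball with coordinates $u$.

Let $P$ be a real polynomial of degree at most $l$ whose restriction to $M$ vanishes at $p$ to a finite order $k$. Take $\varphi=\varphi_p$ and $\mu=P^2d\sigma$. Then $b_k$ is a nonzero multiple of the mean of the squared leading Taylor term of $P|_M$ over the unit sphere in $T_pM$. So $b_k\ne0$, and Lemma \ref{L:key} gives $k\le m+2l$.

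The space of polynomials of degree at most $l$ has dimension of order $l^{2m+1}$. The space of $(m+2l)$-jets on $M$ at $p$ has dimension $O(l^{2m})$. Hence there is an $l_0$ such that, for every $p$, some nonzero polynomial of degree at most $l_0$ is flat on $M$ at $p$.

The polynomials flat at $p$ form the kernel of the Taylor homomorphism $\R[x]\to\R[[u]]$. This nonzero prime ideal has height one, because the $2m$ coordinates $u$ are algebraically independent. It is thus generated by an irreducible polynomial $P_p$, of degree $\delta(p)\le l_0$. The sets $\{\delta\le j\}$ are closed.

Suppose that $\delta$ is constant on a ball. The flat polynomials of degree at most $\delta$ then form a line at each point. Locally this line is cut out by finitely many smooth linear equations of constant rank, so $P_u$ can be chosen smooth in $u$. Differentiating the identities
$$\partial_v^\alpha\big[P_u(x(v))\big]_{v=u}=0\qquad\text{(all $\alpha$)}$$
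shows that $\partial P_u/\partial u_j$ is flat at $u$ too, and hence proportional to $P_u$. So the line $\R P_u$ is constant on the ball.

Let $K$ be the closed set of points near which the line $\R P_p$ is not constant. Suppose that $K\neq\emptyset$, and let $p_0$ maximize $\delta$ on $K$. On a small ball $O$ around $p_0$ we have $\delta\ge\delta(p_0)$, with equality on $K\cap O$. For $p\in O\setminus K$, let $p_1$ be the first point of $K$ on the segment from $p$ to $p_0$. By continuity $P_p$ is flat at $p_1$, and it is irreducible, so $\delta(p)=\delta(p_1)=\delta(p_0)$. Thus $\delta$ is constant on $O$, contradicting $p_0\in K$.

Consequently a single nonzero polynomial vanishes on the graph. The function defining the graph is smooth and algebraic, hence semialgebraic and analytic.
\qed

\subsection{The volume and area functions}

Assume (a). By Lemma \ref{L:nash} and compactness, $M$ is analytic and semialgebraic. Each component of $M$ has a point where $S$ is definite, so $S$ is invertible on a dense set. By continuity, Lemma \ref{L:key} holds at all points of $M$.

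Let $\varphi$ be a Morse function of the form (\ref{E:phase}), and let $\mu$ be as in Lemma \ref{L:key}. Lemma \ref{L:exact} gives the Fourier transform of the compactly supported measure $\varphi_*\mu$ exactly. Inverting it, we obtain
\begin{equation}\label{E:formula}
\int_{M\cap\{\varphi\le t\}}\mu
=\sum_{p}\frac{(-1)^{(\ind p)/2}(2\pi)^m}{|\det\varphi''(p)|^{1/2}}
\sum_{k=0}^{m+l}(-1)^kb_k\,\frac{(t-\varphi(p))_+^{m+k}}{(m+k)!},
\end{equation}
where $p$ runs over the critical points. The critical points and the coefficients depend semialgebraically on the parameters of $\varphi$ and $\mu$.

Take $\varphi=\la\xi,x\ra$, with $\mu=d\sigma$ and then with $\mu=\la\xi,\nu\ra\,d\sigma$. By (\ref{E:formula}) and (\ref{E:divV}), the functions $\Sigma_D$ and $V_D$ are piecewise polynomial in $t$, of degrees at most $2m$ and $2m+1$. They are semialgebraic on an open dense set and continuous, and hence semialgebraic everywhere. This proves (b) and the last assertions of the theorem. Evenness is preserved by parallel shifts and M\"obius transformations, so (c) and (d) follow.

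Now take $\varphi=\varphi_c$ and $\mu=\la x-c,\nu\ra\,d\sigma$. By (\ref{E:formula}) and (\ref{E:divW}), $\partial_R(R^{-n}W_D)$ is piecewise a Laurent polynomial in $R$. It contains only even powers, because $n$ is odd. Integration from $R=\infty$ therefore produces no logarithm, and $W_D$ is semialgebraic. This proves (e).

\subsection{From algebraicity to finite expansions}

We turn to the converse. The use of Deligne's semisimplicity theorem below is due to Shan \cite{Sh}, who treated the volume of convex bodies. We need a version which also applies to the area form, and this form may be two-valued on the complexified boundary.

\begin{lemma}\label{L:mono}
Let $D$ be algebraically integrable. Let $S$ be invertible at $p\in M$, and let $\varphi=\la\xi,x\ra$ with $\xi\ne0$ normal to $M$ at $p$. Then $b_k(\varphi,\la\xi,\nu\ra d\sigma)=0$ for $k>m$. If $D$ is Archimedean, then also $b_k(\varphi,d\sigma)=0$ for $k>m$.
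\end{lemma}

\pf
Let $\mu$ be either form, and let $M_0$ be the component of $M$ containing $p$. Take $\xi=\pm\nu(p)$ and use orthogonal projection to $T_pM$ as coordinates. After multiplication by a power of $\det S(p)$, the coefficient $b_k$ is an analytic function of $p\in M_0$. It therefore suffices to treat generic points at which $S$ is definite. So we may assume that $\varphi$ is a simple Morse function on $M$ with a local minimum $t_0$ at $p$.

Near $t_0$, the density of $\varphi_*\mu$ is the sum of an analytic function and a term which vanishes for $t<t_0$ and equals
$$J(t)=\int_{\delta_1(t)}\mu/d\varphi$$
for $t>t_0$. Here $\delta_1(t)$ is the small sphere $\{\varphi=t\}$ around $p$. By the hypothesis and (\ref{E:divV}), the density is algebraic on both sides of $t_0$. Hence $J$ is algebraic. The Taylor coefficient of $J$ at $(t-t_0)^{m-1+k}$ is a nonzero multiple of $b_k$. We must show that $J^{(n-1)}=0$.

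{\it A projective model.}
Let $X\subset\C P^n$ be the Zariski closure of $M_0$. It is an irreducible hypersurface. So is its dual variety $X^*$, because $S$ is invertible somewhere. Choose a smooth projective model $Y$ of the Zariski closure of $\{(x,\nu(x)):x\in M_0\}$, such that the projection is a morphism $\pi:Y\to X$. This morphism is generically finite.

Each form $\nu_jd\sigma$ is the pullback of a constant $2m$-form on $\C^n$. Its polar divisor on $Y$ is therefore at most $n\,\pi^*H_\infty$, where $H_\infty$ is the hyperplane at infinity. The same holds for the rational form $d\sigma$, because $(d\sigma)^{\otimes2}=\sum_j(\nu_jd\sigma)^{\otimes2}$. Let $Y_t$ be the pullback to $Y$ of the projective hyperplane $\varphi=t$. Then $\mu/(\varphi-t)^n$ is regular on $Y\setminus Y_t$.

We claim that, for generic $p$, the only singularities of $Y_{t_0}$ are ordinary double points above $p$. Let $U$ be a dense Zariski open set of smooth points of $X$ over which $\pi$ is a covering. Split $Y\setminus\pi^{-1}(U)$ into finitely many smooth pieces, each mapped submersively onto a smooth irreducible subvariety of $X\setminus U$. If the pullback of a hyperplane is singular at a point of such a piece, the hyperplane belongs to the dual variety of the closure of its image. By the biduality theorem, none of these dual varieties contains $X^*$. By the same theorem, a generic tangent hyperplane touches $U$ at a single point. The tangency at $p$ is nondegenerate, and the claim follows. In particular, $Y_t$ is smooth for all but finitely many $t\in\C$.

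{\it Monodromy.}
Fix $t_1$ slightly larger than $t_0$, and put $H=H_{n-2}(Y_{t_1};\R)$. By Deligne's theorem \cite[Th\'eor\`eme 4.2.6]{De}, the monodromy representation of a smooth projective family over a smooth connected algebraic base is semisimple. This applies to $H$.

Let $\delta_1,\dots,\delta_r\in H$ be the vanishing cycles of the double points. By the Picard--Lefschetz formula \cite{V4}, the monodromy $T$ around $t_0$ satisfies
$$(T-1)\alpha=\pm\sum_{j}(\alpha\cdot\delta_j)\,\delta_j .$$
The cycles $\delta_j$ are disjoint and $n-2$ is odd, so $(T-1)^2=0$. Let $A:\R^r\to H$ send the basis vectors to the $\delta_j$. Under Poincar\'e duality, $T-1=\pm AA^*$. The image of $A^*$ is the Euclidean orthogonal complement of $\ker A$. Hence the images of $T-1$ and $A$ coincide, and $\delta_1\in(T-1)H$.

To each $\alpha\in H$ assign the germ at $t_1$ of the function
$$\Pi(\alpha)(t)=\int_{\mathrm{tube}(\alpha)}\frac{\mu}{(\varphi-t)^n},$$
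where the Leray tube is taken in $Y\setminus Y_{t_1}$. The map $\Pi$ turns monodromy into analytic continuation, so $E=\Pi(H)$ is a semisimple representation. By the residue formula, $f=\Pi(\delta_1)$ is a nonzero constant multiple of $J^{(n-1)}$.

Since $f$ is algebraic, its orbit is finite. On the span $E_1$ of this orbit, $T$ is both unipotent and of finite order, so $T=1$ on $E_1$. Let $E_2$ be an invariant complement of $E_1$. Then $f\in(T-1)E\subset E_2$. As $f\in E_1$, we conclude that $f=0$.
\qed

\begin{corollary}\label{C:both}
Assume (b) or (c). For $p$ and $\varphi$ as in Lemma \ref{L:mono}, the expansions with amplitudes $\la\xi,\nu\ra d\sigma$ and $d\sigma$ have no terms with $k>m+1$.
\end{corollary}

\pf
Only the form $d\sigma$ under condition (c) needs proof. Put
$$I(s)=\int_Me^{i\lambda\la\xi,x_s\ra}\chi\,\la\xi,\nu\ra\,d\sigma_s .$$
By Lemma \ref{L:mono}, applied to $D_s$, its expansion has no terms with $k>m$ for small $s$. The integrand is $\chi$ times the flux form of the field $e^{i\lambda\la\xi,x\ra}\xi$. Cartan's formula and integration by parts give
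$$I'(0)=i\lambda|\xi|^2\int_Me^{i\lambda\la\xi,x\ra}\chi\,d\sigma+O(\lambda^{-\infty}),$$
because $d\chi$ vanishes near $p$. It remains to differentiate the expansion of $I(s)$ in $s$.
\qed

\subsection{From hyperplanes to spheres}

Assume (b) or (c), and fix a component $M_0$ of $M$. Let $\delta_{M_0}$ be its surface measure. By a {\it layer} we mean a finite sum $\sum_\alpha\partial^\alpha(g_\alpha\delta_{M_0})$ with complex-valued analytic functions $g_\alpha$. Waves with sharp fronts were related to Dupin cyclides in $\R^3$ by Friedlander \cite{Fr}; such a wave is the main tool in the following proof.

\begin{lemma}\label{L:wave}
There is a nonzero differential operator $L$ with constant real coefficients such that, for all $c$, the expansion of $\la L\delta_{M_0},e^{i\lambda\varphi_c}\ra$ is finite at every nondegenerate critical point of $\varphi_c$ on $M_0$.
\end{lemma}

\pf
{\it Step 1: a relation between the two expansions.}
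Fix $p\in M_0$ at which $S$ is definite. For $\xi$ in a narrow cone $\Gamma$ around $\nu(p)$, let $p(\xi)$ be the point near $p$ with normal $\xi/|\xi|$. Put $h(\xi)=\la\xi,p(\xi)\ra$. This function is algebraic and homogeneous of degree one, and $p(\xi)=\nabla h(\xi)$. The field $\mathbb F=\C(\xi,h)$ is closed under differentiation. Let $N$ be its degree over $\C(\xi)$.

For a layer $T$, denote by $[T](\xi)$ the stationary phase expansion of $\la T,e^{i\la\xi,x\ra}\ra$ at $p(\xi)$. With $\mathcal E=\sum\xi_j\partial/\partial\xi_j$, and for any polynomial $P$,
\begin{equation}\label{E:rules}
P(\xi)[T]=[P(i\partial)T],\qquad \mathcal E[T]=[-\operatorname{div}(xT)].
\end{equation}
By Corollary \ref{C:both}, both $[\delta_{M_0}]$ and $F=[\operatorname{div}(\nu\delta_{M_0})]$ are finite sums. They are nonzero.

Write $M_0$ near $p$ as a graph $x_n=g(x')$. All derivatives of $g$ are rational functions of $x$, so their values at $p(\xi)$ lie in $\mathbb F$. In these coordinates,
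$$\la\xi,\nu\ra d\sigma=\pm(\xi_n-\la\xi',\nabla g\ra)\,dx',\qquad d\sigma=\sqrt{1+|\nabla g|^2}\,dx' .$$
Each derivative of the square root is the root itself times a rational function of $x$, and at $p(\xi)$ the root equals $|\xi|/|\xi_n|$. It follows from (\ref{E:sp}) that
$$\frac{[\delta_{M_0}]}{|\xi|\,F}\in\mathbb F,\qquad f_j:=\frac{\mathcal E^jF}{F}\in\mathbb F,\qquad
f_j(\lambda\xi)=(i\lambda h(\xi))^j+O(\lambda^{j-1}).$$

The elements $f_0,\dots,f_{N-1}$ are linearly independent over $\C(\xi)$. Indeed, the leading terms of a linear relation, as $\lambda\to\infty$, would give an equation for $h$ of degree less than $N$. So they form a basis of $\mathbb F$, and there are polynomials $P\ne0$ and $P_j$ with
$$P(\xi)[\delta_{M_0}]=|\xi|\sum_jP_j(\xi)\,\mathcal E^jF .$$
By (\ref{E:rules}), we have found layers $T_0$ and $T_1=P(i\partial)\delta_{M_0}$ with $[T_1]=|\xi|[T_0]$ on $\Gamma$. The index of $p(\xi)$ is even, so along each line $\lambda\xi$ the same expansions hold for $\lambda\to-\infty$. Therefore
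\begin{equation}\label{E:oneway}
[T_1]=|\xi|\,[T_0]\ \text{ on }\Gamma,\qquad [T_1]=-|\xi|\,[T_0]\ \text{ on }-\Gamma .
\end{equation}

{\it Step 2: a wave with one front.}
Let $u(c,t)$ solve the wave equation with $u|_{t=0}=T_0$ and $u_t|_{t=0}=iT_1$. We study $u$ near $(p,0)$. By finite propagation speed, we may multiply the data by a cutoff function equal to $1$ near $p$. If $\Lambda$ denotes the Fourier multiplier $|\xi|$, then
$$2u=e^{it\Lambda}(T_0+\Lambda^{-1}T_1)+e^{-it\Lambda}(T_0-\Lambda^{-1}T_1).$$
The wave front sets of $T_0$ and $T_1$ are conormal to $M_0$. By (\ref{E:oneway}), the Fourier transform of one bracket decreases rapidly in a conic neighborhood of $\nu(p)$, and that of the other in a conic neighborhood of $-\nu(p)$. The operators $e^{it\Lambda}$ and $e^{-it\Lambda}$ move a singularity with a given covector in opposite directions. Hence the singularities of both terms leave $p$ in the same direction. For small $t>0$, the distribution $u(\cdot,t)$ is thus smooth near one of the two points $p\pm t\nu(p)$.

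On the other hand, $n$ is odd, so for $t>0$ the fundamental solution of the wave equation is a constant multiple of $\delta^{(m-1)}(t^2/2-|x|^2/2)$. Let $c$ be near $p$. The function $\varphi_c|_{M_0}$ has the nondegenerate minimum $d(c)^2/2$. By the analytic Morse lemma with parameters, the push-forward of $T_j$ under $\varphi_c$ vanishes for $\tau<d(c)^2/2$ and equals a function $G_j(c,\tau)$ for small $\tau>d(c)^2/2$. As $\dim M_0$ is even, $G_j$ is analytic in a full neighborhood of $(p,0)$.

Consequently $u=0$ for $0<t<|d(c)|$. For $t>|d(c)|$, the solution $u$ is a nonzero constant times the analytic function
$$U(c,t)=t\,\partial_\tau^{m}G_0(c,t^2/2)+i\,\partial_\tau^{m-1}G_1(c,t^2/2).$$
Smoothness across one of the two fronts makes $U(\cdot,t)$ flat at a point, for each small $t>0$. So $U\equiv0$. Taking the part which is even in $t$, we get
$$\partial_\tau^{m-1}G_1\equiv0 .$$
The same identity holds for the real and imaginary parts of $T_1$. At least one of them has the form $L\delta_{M_0}$ with $L\ne0$ real. For this layer and for $c$ near $p$, the expansion at the nearest point has no terms $\lambda^{-j}$ with $j\ge m$.

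{\it Step 3: continuation.}
Parametrize the pairs consisting of a center $c$ and a critical point $x$ of $\varphi_c$ by $(x,a)\in M_0\times\R$, where $c=x-a\nu(x)$. Remove the common factor in (\ref{E:sp}). After multiplication by a power of $\det(I-aS(x))$, each coefficient of the expansion is analytic on the connected manifold $M_0\times\R$. The coefficients of $\lambda^{-j}$ with $j\ge m$ vanish near $(p,0)$, and hence everywhere.
\qed

\subsection{End of the proof of Theorem \ref{T:main}}

We have shown that (a) implies the other conditions. Now suppose that a component $M_0$ of $M$ is not even.

By Lemma \ref{L:index}, some simple Morse function $\varphi_c$ on $M$ has a critical point $p\ne c$ of odd index. There $\la p-c,\nu\ra\ne0$. By Lemma \ref{L:log} and (\ref{E:divW}), condition (e) fails.

The index of $p$ is neither $0$ nor $2m$. So the sphere with center $c$ through $p$ crosses $M$, and it contains a point outside $\overline D$. An inversion at that point turns the sphere into a hyperplane. On the boundary of the image of $D$, some linear function then has a nondegenerate critical point of odd index. After a perturbation it is a simple Morse function. By Lemma \ref{L:log} and (\ref{E:divV}), condition (d) fails.

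Finally, suppose that (b) or (c) holds, and take $L$ from Lemma \ref{L:wave}. We have
$$\la L\delta_{M_0},e^{i\lambda\varphi_c}\ra=\int_{M_0}e^{i\lambda\varphi_c}Q(x-c,i\lambda)\,d\sigma ,$$
where $Q$ is a real polynomial. Its leading coefficient in $i\lambda$ is $\pm L_0(x-c)$, with $L_0$ the principal symbol of $L$.

Apply Lemma \ref{L:index} to $M_0$. The map $c\mapsto p(c)$ is open, because $(x,a)\mapsto x-a\nu(x)$ is a local diffeomorphism at nondegenerate critical points. The analytic function $L_0(\nu(x))$ is not identically zero on $M_0$, because the Gauss image has interior points. We can therefore choose $c$ so that $\varphi_c$ is a simple Morse function, $p(c)$ has odd index, and $L_0(p(c)-c)\ne0$. All expansions are finite, but the one at $p(c)$ is nonzero. This contradicts Lemma \ref{L:exact} and completes the proof.
\qed

\noindent{\bf Proof of Corollary \ref{C:taut}.}
For even $n$ both conditions fail, since $H_{n-1}(M;\mathbb Z_2)\ne0$. For odd $n$, Lemma \ref{L:index} shows that $M$ is even exactly when all Morse functions $\varphi_c$ have only even indices. By the Morse inequalities, this means that $M$ is taut and has no odd-dimensional homology.

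If such an $M$ is homeomorphic to a sphere, only the indices $0$ and $2m$ occur. Two distinct principal curvatures at a point would make $I-aS$ nondegenerate and indefinite for some $a$. So every point is umbilic, and $M$ is a round sphere.
\qed

\end{document}
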